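\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\dist}{{\rm dist}_{H^s}}

\begin{document}

\title{\bf A short proof of the stability of periodic multi-solitons\\ of the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Kappeler and Montalto proved that most finite gap tori of the periodic KdV equation, whatever their
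amplitude, remain orbitally stable for times of order $\e^{-2}$ when a semilinear Hamiltonian term of
size $\e$ is added to the equation. We give a short proof of their theorem. It consists of one modified
energy estimate in the Birkhoff coordinates of KdV and uses no para-differential calculus. It also shows
that the third Melnikov conditions can be dropped and that every integer Sobolev index $s \ge 3$ is allowed.

\tableofcontents

\section{Introduction}\label{sec intro}

The Korteweg-de Vries (KdV) equation on the circle,
\begin{equation}\label{kdv}
\pa_t u = -\pa_x^3 u + 6u\pa_x u , \qquad x \in \T_1 := \R/\Z ,
\end{equation}
has large families of quasi-periodic solutions, known as finite gap solutions or periodic multi-solitons.
They fill invariant tori of finite dimension and can have any amplitude. Since in applications \eqref{kdv}
is only an approximate model, one wants to know for how long the solutions of a perturbed equation stay near
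these tori. Kappeler and Montalto \cite{KM21} showed that for a perturbation of size $\e$ and for most tori,
this time is at least of order $\e^{-2}$. The purpose of this paper is to give a short proof of their result.

Let $H^r \equiv H^r(\T_1,\R)$, $r \in \Z_{\ge 0}$, be the usual Sobolev spaces and $H^r_0$ the subspaces of
functions of mean zero, with norm $\|u\|_r := \|\pa_x^r u\|_{L^2}$. For the Poisson bracket
$\{F,G\} = \int_0^1 \nabla F\, \pa_x \nabla G\, dx$, where $\nabla$ is the $L^2$-gradient, the Hamiltonian of
\eqref{kdv} is $H^{kdv}(u) = \int_0^1 \big(\frac12 (\pa_x u)^2 + u^3\big) dx$. Given a real valued density
$f(x,\zeta)$ in $C^\infty(\T_1 \times \R)$, we add $\e P_f$ to it, where $P_f(u) := \int_0^1 f(x,u(x))\,dx$.
This leads to
\begin{equation}\label{pkdv}
\pa_t u = -\pa_x^3 u + 6u\pa_x u + \e F(u), \qquad
F(u) := \pa_x \nabla P_f(u) = f_{\zeta\zeta}(x,u)\,\pa_x u + f_{x\zeta}(x,u) .
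\end{equation}

The tori are defined by means of the Birkhoff map. We regard the sequence of Birkhoff coordinates
as the sequence of Fourier coefficients of a function $z = \sum_{n \ne 0} z_n e_n$, $e_n := e^{2\pi \ii n x}$,
and scale it so that the differential of the map at $0$ is the identity. In this normalization, the theorem
of Kappeler and P\"oschel \cite{KP} (see also \cite[Theorem 1.3]{KST}) provides a map $\Phi : u \mapsto z$
with the following properties.
\begin{description}
\item[(B1)] For every $r \in \Z_{\ge 0}$, $\Phi$ is a real analytic diffeomorphism of $H^r_0$. It preserves the
Poisson bracket, and $H^{kdv} \circ \Phi^{-1}$ is a real analytic function of the actions
$I_n = |z_n|^2/(2\pi n)$, $n \ge 1$, defined on the cone $\ell^{1,3}_+$ of sequences $I_n \ge 0$ with
$\sum n^3 I_n < \infty$.
\end{description}
Thus \eqref{kdv} becomes $\dot z_n = \ii \omega_n^{kdv}(I) z_n$, $n \neq 0$, where
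$\omega^{kdv}_{\pm n} := \pm \pa_{I_n}(H^{kdv} \circ \Phi^{-1})$ for $n \ge 1$.

Fix a finite set $S_+ \subset \N := \Z_{\ge 1}$ and put $S^\bot := \{ j \in \Z : j \ne 0, \ |j| \notin S_+\}$.
We extend vectors $\mu \in \R^{S_+}_{>0}$ by zero to elements of $\ell^{1,3}_+$. The finite gap torus with
actions $\mu$ is
$$
\mathfrak T_\mu := \{ u \in H^0_0 : \ I(\Phi(u)) = \mu \} .
$$
The map $\mu \mapsto (\omega^{kdv}_n(\mu))_{n \in S_+}$ is a local diffeomorphism \cite{BK}. Let
$\Xi \subset \R^{S_+}_{>0}$ be a compact set on which it is injective, $\Pi$ the image of $\Xi$, and
$\omega \mapsto \mu(\omega)$ the inverse map, which is analytic on a neighborhood of $\Pi$. The normal
frequencies are $\Omega_j \equiv \Omega_j(\omega) := \omega_j^{kdv}(\mu(\omega))$, $j \in S^\bot$.

Call a tuple $\bj = (j_1, \dots, j_m) \in (S^\bot)^m$, $0 \le m \le 3$, {\em admissible} if no two of its
entries add up to zero. For $\ell \in \Z^{S_+}$ let $\la \ell \ra := \max\{1,|\ell|\}$ and
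$$
\Delta_{\ell \bj}(\omega) := \omega \cdot \ell + \sum_{k=1}^m \Omega_{j_k}(\omega), \qquad
\kappa_\bj := \begin{cases} 1 & \text{if } m \le 2, \\ (j_1 j_2 j_3)^{-2} & \text{if } m = 3. \end{cases}
$$
Given $\tau > |S_+|$ and $0<\gamma<1$, denote by $\Pi^{(m)}_\gamma$ the set of all $\omega \in \Pi$ which
satisfy the $m$th Melnikov conditions, that is,
\begin{equation}\label{melnikov}
|\Delta_{\ell \bj}(\omega)| \ge \gamma\, \kappa_\bj \la \ell \ra^{-\tau}
\end{equation}
for all admissible $\bj$ of length $m$ and all $\ell \in \Z^{S_+}$, with $\ell \ne 0$ if $m=0$. Finally let
$$
\Pi^*_\gamma := \Pi^{(0)}_\gamma \cap \Pi^{(1)}_\gamma \cap \Pi^{(2)}_\gamma , \qquad
\Pi_\gamma := \Pi^*_\gamma \cap \Pi^{(3)}_\gamma .
$$
The set $\Pi_\gamma$ is the one of \cite{KM21}. (There the second Melnikov conditions include the case
$j_1 = -j_2$, $\ell \ne 0$, which repeats the zeroth ones.)

\begin{theorem}\label{main}
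Let $f$, $S_+$, $\Xi$, and $\tau$ be as above.

\noindent
$(a)$ For every integer $s \ge 3$ and every $0<\gamma<1$ there are constants $0<\e_0<1$ and $c, C>0$ such that
the following holds. If $\omega \in \Pi^*_\gamma$, $0 < \e \le \delta \le \e_0$, and $u_0 \in H^s_0$ satisfies
$\dist(u_0, \mathfrak T_{\mu(\omega)}) \le \delta$, then \eqref{pkdv} has a unique solution
$$
u \in C^0([-T,T], H^s_0) \cap C^1([-T,T], H^{s-3}_0), \qquad T := \frac{c}{\e \delta} ,
$$
with $u(0) = u_0$, and
$$
\dist\big(u(t), \mathfrak T_{\mu(\omega)}\big) \le C \delta , \qquad \forall \, |t| \le T .
$$

\noindent
$(b)$ There are $0 < \mathtt a < 1$ and $C'>0$ such that for all $0<\gamma<1$, the Lebesgue measures of the
excluded sets satisfy
$|\Pi \setminus \Pi^*_\gamma| \le |\Pi \setminus \Pi_\gamma| \le C' \gamma^{\mathtt a}$.
\end{theorem}

\noindent
{\bf Comments on Theorem \ref{main}}

\smallskip
\noindent
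$(i)$ {\em The theorem of Kappeler and Montalto.} For $\delta = \e$, $s$ large, and $\omega \in \Pi_\gamma$,
Theorem \ref{main} is \cite[Theorem 1.1]{KM21}, including its measure estimate.

\smallskip
\noindent
$(ii)$ {\em Third Melnikov conditions.} They play no role in $(a)$. We treat them in $(b)$ only in order to recover
the full statement of \cite{KM21}. The case $n=3$ of Fermat's Last Theorem is needed for this purpose and for
no other.

\smallskip
\noindent
$(iii)$ {\em Results used without proof.} Apart from textbook material, the proof rests on (B1) and on the
properties (B2), (B3) stated in Theorem \ref{known}. All three concern the unperturbed equation. No result of
\cite{KM20} or \cite{KM21} is used.

\medskip
\noindent
{\em Notations and terminology.}
We write $H^r_\bot$ for the space of functions in $H^r$ with Fourier support in $S^\bot$, and $\pi_\bot$ for the
$L^2$-orthogonal projector onto $H^0_\bot$. Let $\la u,v \ra := \int_0^1 uv\,dx$ and
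$\la u,v \ra_s := \la \pa_x^s u, \pa_x^s v \ra$. Real linear and bilinear maps are extended complex linearly to
complex valued functions. The mean of a function $h$ over $\T^{S_+}$, $\T := \R/2\pi\Z$, is $\la h \ra_\theta$,
and $D := \omega \cdot \pa_\theta$.

In Sections \ref{sec reformulation}--\ref{sec proofs} we fix $s \ge 3$, $\gamma$, and $\omega \in \Pi^*_\gamma$.
The constants there, including those implied by $\lesssim$ and $O(\cdot)$, may depend on
$f, S_+, \Xi, \tau, s, \gamma$, but not on $\omega$, $\e$, $\delta$, or the solution. The symbol $O_r(\eta)$
stands for a function of $x$ whose $H^r$-norm is $O(\eta)$.

\medskip
\noindent
{\em Overview of the proof of Theorem \ref{main}.}
Let $y \in \R^{S_+}$ be the deviation of the actions $(I_n)_{n \in S_+}$ from $\mu(\omega)$, let
$w := \pi_\bot z$, and let $\rho := \e + |y| + \|w\|_s$. We construct a function $\mathcal E$, comparable to
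$\rho^2$, whose time derivative is $O(\e\rho^3)$. Such a function cannot double in a time much shorter than
$(\e\rho)^{-1}$.

The starting point is that $|y|^2 + \|w\|_s^2$ is an {\em exact} integral of \eqref{kdv}. Hence every term in its
time derivative along \eqref{pkdv} carries a factor $\e$, and only the terms of degree one and two have to be
removed. This is where we depart from \cite{KM21}. That paper works in the coordinates of \cite{KM20}, in which
the KdV Hamiltonian itself has cubic terms that are not in normal form. They carry no factor $\e$. Their removal
calls for the third Melnikov conditions, and since these lose derivatives, for a para-differential reduction
to constant coefficients.

The derivative lost by $F$ is handled by three observations. First, since $\Phi - {\rm Id}$ gains one derivative,
the perturbation in Birkhoff coordinates is a transport term plus a bounded vector field
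(Section \ref{sec reformulation}). So after an explicit correction of $y$ and $w$ (Section \ref{sec coordinates}),
all that is left to remove is a bounded quadratic form on $H^s_\bot$. Second, this form has zero diagonal, because
the perturbation is Hamiltonian. Third, off the diagonal the divisors grow like $|j^3+k^3|$. The quadratic
correction is therefore smoothing, and it can be differentiated along the equation without loss
(Section \ref{sec norm}). Part $(a)$ is deduced in Section \ref{sec proofs} and part $(b)$ is proved in
Section \ref{sec measure}.

\medskip
\noindent
{\em Related work.}
The only earlier proof of the stability theorem known to us is the one in \cite{KM21}. We take three ideas from
it: the use of a generating function which is affine in $w$, the role of the purely imaginary diagonal of a linear
Hamiltonian vector field, and the scheme of the measure estimate, with its appeal to Euler's theorem on cubes.

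The smoothing property of $\Phi - {\rm Id}$ is due to Kappeler, Schaad, and Topalov \cite{KST}, after a local
result of Kuksin and Perelman \cite{KuP}. It was applied to averaging for perturbed KdV equations by
Kuksin \cite{K10} and Huang \cite{H13}. The growth of the divisors off the diagonal is a basic tool in the KAM
theory of KdV \cite{K98}, \cite{KP}. Correcting an energy instead of transforming the equation goes back to the
classical construction of approximate integrals. For equations which lose derivatives it is known as the modified
energy method, see Hunter, Ifrim, Tataru, and Wong \cite{HITW}.

Closest in method is a recent paper of Huang \cite{H26}, who also differentiates corrected actions along the
solution in Birkhoff coordinates and exploits the cubic dispersion. Assuming a bound in a higher Sobolev norm,
but no nonresonance condition, he shows that solutions starting on a finite gap torus stay within distance
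$O(\e^{\beta})$ of it, $\beta<1/4$, for times of order $\e^{-1}$, and he gives conditional extensions to longer
times. For bounded perturbations of the Benjamin-Ono equation, Bambusi and G\'erard \cite{BG} prove stability of
the actions near finite gap tori for exponentially long times.

\section{Reformulation of the equation and Modified Energy Theorem}\label{sec reformulation}

In this section we write \eqref{pkdv} in Birkhoff coordinates and state the estimate from which
Theorem \ref{main}$(a)$ follows. Besides (B1) we need two known facts about KdV.

\begin{theorem}\label{known}
The Birkhoff map and the KdV frequencies have the following properties.
\begin{description}
\item[(B2)] {\rm (\cite[Theorem 1.4]{KST})} For every $r \in \Z_{\ge 0}$, $A := \Phi - {\rm Id}$ is a real analytic
map $H^r_0 \to H^{r+1}_0$.
\item[(B3)] {\rm (\cite[Theorem 1.2 and the expansions preceding it]{KMol})} Let
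$\omega^\star_n := \omega_n^{kdv} - (2\pi n)^3$, $n \ge 1$. The map $\omega^\star : \ell^{1,3}_+ \to \ell^\infty$
is real analytic, and $\omega^\star_n = O(1/n)$ locally uniformly on a complex neighborhood of $\ell^{1,3}_+$.
At $I=0$ one has $\omega_n^\star(I) = -6 I_n + O(\|I\|^2)$.
\end{description}
\end{theorem}

Near $\mathfrak T_\mu$, $\mu = \mu(\omega)$, we use the coordinates
$(\theta,y,w) \in \T^{S_+} \times \R^{S_+} \times H^s_\bot$, defined in terms of $z = \Phi(u)$ by
$$
z_n = \sqrt{2\pi n(\mu_n + y_n)}\, e^{\ii\theta_n} \quad (n \in S_+), \qquad w = \pi_\bot z .
$$
Let $\mathcal P(\theta,y,w) := P_f(u)$. By a solution we always mean one which is continuous in $H^s_0$ and
continuously differentiable in $H^{s-3}_0 \subset H^0_0$. By (B1) and the chain rule in $H^0_0$, a solution of
\eqref{pkdv} satisfies
\begin{equation}\label{system}
\dot\theta = (\omega_n^{kdv}(I))_{n \in S_+} + \e \nabla_y \mathcal P, \qquad
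\dot y = -\e \nabla_\theta \mathcal P, \qquad
\dot w = \Lambda w + \e \pa_x \nabla_w \mathcal P .
\end{equation}
Here $\Lambda \equiv \Lambda(y,w)$ is the Fourier multiplier with symbol $\ii\omega_j^{kdv}(I)$, $j \in S^\bot$.
It is real and skew-symmetric.

\begin{lemma}\label{structure}
There are $C^\infty$ maps $(\theta,y,w) \mapsto a \in H^s$ and $(\theta,y,w) \mapsto R \in H^s_\bot$ such that
$$
\pa_x \nabla_w \mathcal P = \pi_\bot (a\, \pa_x w) + R .
$$
\end{lemma}

\begin{proof}
As $\Phi$ is canonical, $\pa_x \nabla_w \mathcal P = \pi_\bot d\Phi(u) F(u)$. Let $a := f_{\zeta\zeta}(x,u)$.
From $d\Phi = {\rm Id} + dA$ and $u = z - A(u)$ we get
$$
d\Phi(u)F(u) = a\,\pa_x w + \big( a\,\pa_x (z-w) - a\,\pa_x A(u) + f_{x\zeta}(x,u) + dA(u)F(u) \big) .
$$
Since $H^s$ is an algebra on which composition with smooth functions acts smoothly, $a$ and $f_{x\zeta}(x,u)$ are
smooth with values in $H^s$, and $F(u)$ is smooth with values in $H^{s-1}_0$. The function $z-w$ involves only the
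modes in $\pm S_+$. Finally, $\pa_x A(u)$ and $dA(u)F(u)$ are smooth with values in $H^s$ by (B2), applied with
$r=s$ and $r = s-1$, respectively.
\end{proof}

The maps $u$, $\mathcal P$, $a$, $R$, $\omega^\star$ are smooth functions of $(\theta, \mu+y, w)$ and do not
otherwise depend on $\omega$. Each of their derivatives is bounded on the compact set
$\T^{S_+} \times \Xi \times \{0\}$. Hence there is $0<\rho_0<1$, independent of $\omega$, such that these maps
and their derivatives up to order three are defined and uniformly bounded when
$$
\rho := \e + |y| + \|w\|_s \le \rho_0 .
$$
We assume this inequality in Sections \ref{sec reformulation}--\ref{sec norm}. Evaluation at $y=0$, $w=0$ yields
the following smooth functions of $\theta$,
$$
p_0 := \mathcal P, \quad p_1 := \nabla_y \mathcal P, \quad p_2 := \nabla_w \mathcal P, \quad
a_0 := a, \quad R_1 := d_y R, \quad R_2 := d_w R .
$$
By Lemma \ref{structure}, $\pa_x p_2 = R(\theta,0,0) \in H^s_\bot$ and
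\begin{equation}\label{def L}
L(\theta) := \pa_x\, d_w \nabla_w \mathcal P(\theta,0,0) = \pi_\bot a_0 \pa_x + R_2 .
\end{equation}
The actions $I_j$, $j \notin S_+$, are quadratic in $w$. Thus by (B3),
\begin{equation}\label{exp Lambda}
\Lambda = \Lambda_0 + \Lambda_1[y] + O(\rho^2), \qquad \Lambda_0 e_j := \ii \Omega_j e_j ,
\end{equation}
where $\Lambda_1[y]$ is a bounded Fourier multiplier, linear in $y$, and the error is measured in the operator norm
of any $H^r_\bot$. With the symmetric matrix $K := (\pa_{I_k}\omega^{kdv}_n(\mu))_{n,k \in S_+}$, Taylor's formula
turns \eqref{system} into
\begin{align}
\dot\theta &= \omega + Ky + \e p_1 + O(\rho^2), \label{eq theta}\\
\dot y &= -\e \nabla_\theta \big( p_0 + p_1 \cdot y + \la p_2, w \ra \big) + O(\e\rho^2), \label{eq y}\\
\dot w &= \Lambda w + \e \big( \pi_\bot (a\,\pa_x w) + \pa_x p_2 + R_1 y + R_2 w \big) + O_s(\e\rho^2) .
\label{eq w}
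\end{align}
All remainders, here and below, are continuous functions of $(\theta,y,w)$ in the indicated norms.

\begin{theorem}[\bf Modified Energy Theorem]\label{energy}
If $\rho_0$ is small enough, then for every $0<\e<\rho_0$ there is a function $\mathcal E(\theta,y,w)$ on
$\{\rho \le \rho_0\}$ with $\rho^2 \lesssim \mathcal E \lesssim \rho^2$ and the following property. Along any
solution of \eqref{pkdv} in this set, $\mathcal E$ is of class $C^1$ in time and
$$
|\dot{\mathcal E}| \lesssim \e \rho^3 .
$$
\end{theorem}

The function $\mathcal E$ is assembled in Section \ref{sec proofs} from the corrections of the next two sections.

\section{Correction of the coordinates}\label{sec coordinates}

In this section we remove the explicit terms in \eqref{eq y} and the forcing terms in \eqref{eq w}.

\begin{proposition}\label{prop coordinates}
There are smooth functions $J = y + O(\e) \in \R^{S_+}$ and $v = w + O_s(\e) \in H^s_\bot$ of $(\theta,y,w)$ such
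that along solutions
\begin{align}
\dot J &= O(\e\rho^2), \label{eq J}\\
\dot v &= \Lambda v + \e \big( \pi_\bot(a\,\pa_x v) + R_2 v \big) + O_s(\e\rho^2) . \label{eq v}
\end{align}
\end{proposition}

We first note that the Melnikov conditions improve automatically for large normal indices.

\begin{lemma}\label{divisors}
For all $\ell \in \Z^{S_+}$ and $j,k \in S^\bot$ with $j+k \ne 0$,
$$
\frac{1}{|\omega\cdot\ell + \Omega_j|} \lesssim \frac{\la \ell \ra^{\tau+1}}{|j|^3}, \qquad
\frac{1}{|\omega\cdot\ell + \Omega_j + \Omega_k|} \lesssim \frac{\la \ell \ra^{\tau+1}}{|j+k|\,(j^2+k^2)} .
$$
\end{lemma}

\begin{proof}
Let $\Delta$ be one of the two divisors and let $N$ be $j^3$ or $j^3+k^3$, accordingly. By (B3) and
\eqref{melnikov}, $|N| \lesssim |\Delta| + \la \ell \ra \lesssim \la \ell \ra^{\tau+1}|\Delta|$. It remains to use
\begin{equation}\label{cubes}
|j^3+k^3| = |j+k|\,(j^2 - jk + k^2) \ge \tfrac12 |j+k|\,(j^2+k^2) . \qedhere
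\end{equation}
\end{proof}

By dividing Fourier coefficients we can therefore solve two homological equations:
\begin{description}
\item[(H1)] if $h \in C^\infty(\T^{S_+},\R)$ and $\la h \ra_\theta = 0$, then $Dg = h$ has a solution
$g =: D^{-1}h \in C^\infty(\T^{S_+},\R)$;
\item[(H2)] if $h \in C^\infty(\T^{S_+},H^s_\bot)$, then $(D - \Lambda_0) g = h$ has a solution
$g \in C^\infty(\T^{S_+},H^{s+3}_\bot)$.
\end{description}
The divisors are $\ii\,\omega\cdot\ell$ and $\ii(\omega\cdot\ell + \Omega_{-j})$, respectively. Each derivative of
$g$ is bounded in terms of finitely many derivatives of $h$, uniformly in $\omega \in \Pi_\gamma^*$.

\medskip
\noindent
{\em Proof of Proposition \ref{prop coordinates}.} The two corrections are independent of each other.

\smallskip
\noindent
{\bf Correction of $y$.} By (H1) and (H2) there are smooth functions $\chi_0 \in \R$, $\chi_1 \in \R^{S_+}$,
$\chi_2 \in H^{s+3}_\bot$ of $\theta$ with
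\begin{equation}\label{def chi}
D\chi_0 = p_0 - \la p_0 \ra_\theta, \qquad
D\chi_1 = p_1 - \la p_1 \ra_\theta - K\xi, \qquad
(D - \Lambda_0)\chi_2 = p_2 ,
\end{equation}
where $\xi := \nabla_\theta \chi_0$. Let $\chi := \chi_0 + \chi_1 \cdot y + \la \chi_2, w \ra$. Fix $n \in S_+$ and
write $\pa_n := \pa_{\theta_n}$. We differentiate $\pa_n\chi$ in time, using \eqref{eq theta} and the
consequences $\dot y = -\e\nabla_\theta p_0 + O(\rho^2)$ and $\dot w = \Lambda_0 w + \e\pa_x p_2 + O_0(\rho^2)$
of \eqref{exp Lambda}, \eqref{eq y}, \eqref{eq w}. Since $K$ is symmetric and $\Lambda_0$ is skew-symmetric,
\begin{align*}
\frac{d}{dt}\pa_n\chi
&= \pa_n \big( D\chi_0 + (D\chi_1 + K\xi)\cdot y + \la (D-\Lambda_0)\chi_2, w \ra \big) + \e h_n + O(\rho^2)\\
&= \pa_n \big( p_0 + p_1\cdot y + \la p_2, w \ra \big) + \e h_n + O(\rho^2),
\end{align*}
where
$$
h_n(\theta) := \pa_n\xi \cdot p_1 - \pa_n\chi_1 \cdot \nabla_\theta p_0 + \la \pa_n\chi_2, \pa_x p_2 \ra .
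$$
We claim that $\la h_n \ra_\theta = 0$. Express $p_0, p_1, p_2$ by \eqref{def chi}. As $K$ and $\pa_x\Lambda_0$ are
symmetric, this gives
\begin{align*}
h_n ={}& \pa_n \Big( \xi \cdot \la p_1 \ra_\theta + \tfrac12\, \xi\cdot K\xi
 - \tfrac12 \la \chi_2, \pa_x\Lambda_0\chi_2 \ra \Big) \\
&+ \big( \pa_n\xi \cdot D\chi_1 - \pa_n\chi_1 \cdot D\xi \big) + \la \pa_n\chi_2, \pa_x D\chi_2 \ra .
\end{align*}
The first term is a derivative. In the second one, both products have the mean
$-\la \chi_1 \cdot D\pa_n\xi \ra_\theta$. The third one has the same mean as
$-\la \chi_2, \pa_n\pa_x D\chi_2 \ra$, and this mean is zero since $\pa_n\pa_x D$ is skew-symmetric on
$L^2(\T^{S_+}\times\T_1)$. This proves the claim. By (H1) we may now define
$$
J_n := y_n + \e\,\pa_n\chi - \e^2 D^{-1}h_n .
$$
Since $\frac{d}{dt}D^{-1}h_n = h_n + O(\rho)$, equation \eqref{eq y} yields \eqref{eq J}.

\smallskip
\noindent
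{\bf Correction of $w$.} We set
$$
v := w - \e g, \qquad g := g_0(\theta) + g_1(\theta)[y] + \e g_2(\theta),
$$
where $g_1[y]$ is linear in $y$ and $g_0$, $g_1[y]$, $g_2$ are in $C^\infty(\T^{S_+}, H^{s+3}_\bot)$. For any such
$g$, \eqref{exp Lambda}--\eqref{eq y} give
\begin{equation}\label{dot g}
\dot g - \Lambda g = (D-\Lambda_0) g + (Ky + \e p_1)\cdot\pa_\theta g_0 - \Lambda_1[y] g_0
 - \e g_1[\nabla_\theta p_0] + O_s(\rho^2) .
\end{equation}
Next insert $w = v + \e g$ into the bracket in \eqref{eq w}. Since $a - a_0 = O_s(\rho)$ and
$g - g_0 = O_{s+1}(\rho)$, by \eqref{def L} the bracket equals
\begin{equation}\label{bracket}
\pi_\bot(a\,\pa_x v) + R_2 v + \big( \pa_x p_2 + R_1 y + \e L g_0 \big) + O_s(\rho^2) .
\end{equation}
Using (H2) we solve, in this order,
\begin{align*}
(D-\Lambda_0)\, g_0 &= \pa_x p_2, \\
(D-\Lambda_0)\, g_1[y] &= R_1 y - (Ky)\cdot\pa_\theta g_0 + \Lambda_1[y] g_0, \\
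(D-\Lambda_0)\, g_2 &= L g_0 - p_1\cdot\pa_\theta g_0 + g_1[\nabla_\theta p_0] .
\end{align*}
At each step the right hand side is known and lies in $C^\infty(\T^{S_+},H^s_\bot)$. With this choice
\eqref{dot g} reads $\dot g - \Lambda g = \pa_x p_2 + R_1 y + \e L g_0 + O_s(\rho^2)$. Subtracting $\e$ times
this identity from \eqref{eq w} and using \eqref{bracket}, we obtain \eqref{eq v}.
\hfill $\square$

\section{Correction of the Sobolev norm}\label{sec norm}

It remains to control the norm of the function $v$ of Proposition \ref{prop coordinates}. One quadratic
correction suffices.

\begin{proposition}\label{prop norm}
There is a family of real symmetric bilinear forms $B(\theta)$ on $H^s_\bot$, of norm $O(1)$, such that along
solutions $\|v\|_s^2 - \e B(\theta)[v,v]$ is of class $C^1$ in time and
$$
\frac{d}{dt}\Big( \|v\|_s^2 - \e B(\theta)[v,v] \Big) = O(\e\rho^3) .
$$
\end{proposition}

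The proof uses three lemmas. The first one is the classical energy identity for transport equations.
For $b \in H^s$ and $\varphi,\psi \in H^{s+1}_0$ let
$$
q_b[\varphi,\psi] := \la b\,\pa_x\varphi, \psi \ra_s + \la \varphi, b\,\pa_x\psi \ra_s .
$$

\begin{lemma}\label{transport}
$(i)$ The form $q_b$ extends to a bounded form on $H^s_0$ of norm $O(\|b\|_{H^s})$.

\noindent
$(ii)$ Let $b(t) \in H^s$ and $\varphi(t), h(t) \in H^s_\bot$ be continuous in time. Assume that $\varphi$ is
$C^1$ in $H^0_\bot$ and solves $\dot\varphi = \Lambda(t)\varphi + \pi_\bot(b\,\pa_x\varphi) + h$, where
$\Lambda(t)$ is a real skew-symmetric Fourier multiplier. Then $\|\varphi\|_s^2$ is of class $C^1$, with derivative
$q_b[\varphi,\varphi] + 2\la h,\varphi \ra_s$.
\end{lemma}

\begin{proof}
$(i)$ Let $V := \pa_x^s\varphi$ and $G := \pa_x^s(b\,\pa_x\varphi) - b\,\pa_x V$. By the Leibniz rule and the
embedding $H^1 \subset L^\infty$, $\|G\|_{L^2} \lesssim \|b\|_{H^s}\|\varphi\|_s$. An integration by parts gives
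$$
q_b[\varphi,\varphi] = -\la (\pa_x b) V, V \ra + 2\la G, V \ra ,
$$
and $(i)$ follows by polarization.

$(ii)$ Let $M_\nu$, $\nu \to 0$, be a standard mollifier in $x$. It commutes with $\Lambda(t)$ and $\pi_\bot$, so
$$
\frac{d}{dt}\|M_\nu\varphi\|_s^2 = -\la (\pa_x b) M_\nu V, M_\nu V \ra
 + 2\big\la M_\nu (G + \pa_x^s h) + [M_\nu, b\,\pa_x]V, \, M_\nu V \big\ra .
$$
By Friedrichs' lemma \cite{Fr}, the $L^2$-norm of $[M_\nu, b\,\pa_x]V$ is $O(\|b\|_{C^1}\|V\|_{L^2})$ and tends to
zero. Integrate in time and pass to the limit by dominated convergence.
\end{proof}

We apply this to \eqref{eq v}. Since $a - a_0 = O_s(\rho)$ and $v = O_s(\rho)$,
\begin{equation}\label{dot norm}
\frac{d}{dt}\|v\|_s^2 = \e\, Q(\theta)[v,v] + O(\e\rho^3), \qquad
Q[\varphi,\psi] := q_{a_0}[\varphi,\psi] + \la R_2\varphi,\psi \ra_s + \la \varphi, R_2\psi \ra_s .
\end{equation}
The form $Q$ is symmetric and bounded on $H^s_\bot$, and it depends smoothly on $\theta$.

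\begin{lemma}\label{diagonal}
For all $\theta$ and all $j \in S^\bot$, $Q(\theta)[e_j,e_{-j}] = 0$.
\end{lemma}

\begin{proof}
By \eqref{def L}, $Q[e_j,e_{-j}] = \la L e_j, e_{-j} \ra_s + \la L e_{-j}, e_j \ra_s$ and
$$
\la L e_j, e_{-j} \ra_s = \ii\,(2\pi j)^{2s+1}\, d_w^2\mathcal P(\theta,0,0)[e_j,e_{-j}] .
$$
As the Hessian is symmetric, the last expression is odd in $j$.
\end{proof}

\begin{lemma}\label{corrector}
There is a smooth family of real symmetric bilinear forms $B(\theta)$ on $H^s_\bot$ with
\begin{equation}\label{bound B}
|B[\varphi,\psi]| + |\nabla_\theta B[\varphi,\psi]| \lesssim \|\varphi\|_{s-1}\|\psi\|_s
\end{equation}
such that for all trigonometric polynomials $\varphi \in H^s_\bot$,
\begin{equation}\label{hom B}
(DB)[\varphi,\varphi] + 2B[\Lambda_0\varphi,\varphi] = Q[\varphi,\varphi] .
\end{equation}
\end{lemma}

\begin{proof}
We use the normalized basis $\phi_j := |2\pi j|^{-s}e_j$, $j \in S^\bot$. The Fourier coefficients $Q_{jk}(\ell)$
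of $\theta \mapsto Q(\theta)[\phi_j,\phi_k]$ are $O(\la \ell \ra^{-p})$ for every $p$, uniformly in $j$ and $k$.
Define those of $B$ by
$$
B_{jk}(\ell) := \frac{Q_{jk}(\ell)}{\ii(\omega\cdot\ell + \Omega_j + \Omega_k)} \quad \text{if } j+k \ne 0,
\qquad B_{j,-j}(\ell) := 0 .
$$
They are symmetric in $j,k$ and satisfy the reality condition $\overline{B_{jk}(\ell)} = B_{-j,-k}(-\ell)$.
By Lemma \ref{divisors},
$$
|j|\,|B_{jk}(\ell)| \lesssim \frac{\la \ell \ra^{\tau+1-p}}{|j|\,|j+k|}, \qquad j+k \ne 0 ,
$$
and the right hand side is square summable in $(j,k)$. By the Cauchy-Schwarz inequality, the $\ell$th Fourier
coefficient of $B$ is thus a form of norm $O(\la \ell \ra^{\tau+1-p})$ on $H^{s-1}_\bot \times H^s_\bot$. Since $p$
is arbitrary, $B$ is smooth and satisfies \eqref{bound B}. Identity \eqref{hom B} holds coefficient by coefficient:
for $j+k \ne 0$ by definition, and for $j+k=0$ by Lemma \ref{diagonal}.
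\end{proof}

\noindent
{\em Proof of Proposition \ref{prop norm}.}
By \eqref{eq v} and \eqref{exp Lambda}, $\dot v = \Lambda_0 v + h$ with $h = O_{s-1}(\rho^2)$. The Fourier
truncations of $v$ satisfy the same equation with $h$ truncated. For them \eqref{hom B} gives
$$
\frac{d}{dt} B[v,v] = Q[v,v] + (\dot\theta - \omega)\cdot\nabla_\theta B[v,v] + 2B[h,v] .
$$
In view of \eqref{bound B}, the truncation can be removed after an integration in time. So the identity holds for
$v$ itself, and its right hand side is continuous. Since $\dot\theta - \omega = O(\rho)$, the last two terms are
$O(\rho^3)$, again by \eqref{bound B}. Together with \eqref{dot norm} this proves the proposition.
\hfill $\square$

\section{Proofs of Theorem \ref{energy} and Theorem \ref{main}(a)}\label{sec proofs}

\noindent
{\em Proof of Theorem \ref{energy}.}
Define
$$
\mathcal E := \e^2 + |J|^2 + \|v\|_s^2 - \e B(\theta)[v,v] .
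$$
If $\rho_0$, and hence $\e$, is small enough, then $|\e B[v,v]| \le \frac12\|v\|_s^2$. Since $J - y = O(\e)$ and
$v - w = O_s(\e)$, it follows that $\rho^2 \lesssim \mathcal E \lesssim \rho^2$. The bound on $\dot{\mathcal E}$
follows from \eqref{eq J} and Proposition \ref{prop norm}.
\hfill $\square$

\medskip
\noindent
{\em Proof of Theorem \ref{main}$(a)$.}
By Theorem \ref{energy} there are $C_1, C_2 \ge 1$ such that, as long as $\rho \le \rho_0$,
$$
C_1^{-1}\rho \le \mathcal E^{1/2} \le C_1\rho, \qquad \Big| \frac{d}{dt}\,\mathcal E^{-1/2} \Big| \le C_2\,\e .
$$
The differential of $\Phi : H^s_0 \to H^s_0$ is bounded near the compact set
$\bigcup_{\mu\in\Xi}\mathfrak T_\mu$. Hence for $\e_0$ small, the assumptions on $u_0$ and $\e$ imply
$\rho(0) \le C_3\delta$ for some constant $C_3$. Decrease $\e_0$ so that $2C_1^2C_3\e_0 < \rho_0$, and let
$T := (2C_1C_2C_3\,\e\delta)^{-1}$.

Let $u$ be the maximal solution given by Proposition \ref{local}. On any subinterval of $[-T,T]$ which contains
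$0$ and on which $u$ exists and $\rho \le \rho_0$, we have
$$
\mathcal E(t)^{-1/2} \ge \frac{1}{C_1C_3\delta} - C_2\,\e T = \frac{1}{2C_1C_3\delta},
\qquad \text{and so} \qquad \rho(t) \le 2C_1^2C_3\,\delta < \rho_0 .
$$
By continuity, this bound holds at all times in $[-T,T]$ at which $u$ exists. Comparing $u(t)$ with the point of
$\mathfrak T_{\mu(\omega)}$ with coordinates $(\theta(t),0,0)$, we get
$\dist(u(t),\mathfrak T_{\mu(\omega)}) \lesssim \rho(t) \lesssim \delta$. In particular $\|u(t)\|_s$ stays bounded,
so by Proposition \ref{local} the solution exists on all of $[-T,T]$.
\hfill $\square$

\section{Measure estimates}\label{sec measure}

In this section we prove Theorem \ref{main}$(b)$. Here the constants do not depend on $\gamma$. For an admissible
tuple $\bj$ of length $m$ let
$$
N_\bj := \sum_{k=1}^m j_k^3, \qquad \sigma_\bj := \sum_{k=1}^m |j_k|^{-1} \le 3 .
$$
If $m \le 2$, then by \eqref{cubes}
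\begin{equation}\label{squares}
\sum_{k=1}^m j_k^2 \le 2|N_\bj| .
\end{equation}
Moreover $N_\bj \ne 0$ whenever $m \ge 1$. For $m=3$ this is Euler's theorem that no three nonzero cubes add up to
zero \cite[Section 13.4]{HW}.

Cover $\Pi$ by finitely many closed balls contained in the domain of $\omega \mapsto \mu(\omega)$. By (B3) and
Cauchy's estimate there is $C_0 \ge 1$ such that on these balls
\begin{equation}\label{asymptotics}
|\Delta_{\ell\bj} - \omega\cdot\ell - 8\pi^3 N_\bj| + |\nabla_\omega\Delta_{\ell\bj} - \ell| \le C_0\,\sigma_\bj .
\end{equation}
The set $\Pi\setminus\Pi_\gamma$ is the union of the sets
$$
Z_{\ell\bj} := \{ \omega\in\Pi : \ |\Delta_{\ell\bj}(\omega)| < \gamma\,\kappa_\bj\la \ell \ra^{-\tau} \}
$$
over the pairs $(\ell,\bj)$ which occur in \eqref{melnikov}. Call such a pair {\em relevant} if
$\min_\Pi|\Delta_{\ell\bj}| < 1$, and {\em transversal} if $\ell \ne 0$ and $|\ell| \ge 2C_0\sigma_\bj$. Neither
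notion depends on $\gamma$. Only relevant pairs contribute to the union, and by \eqref{asymptotics} they satisfy
\begin{equation}\label{relevant}
|N_\bj| \lesssim \la \ell \ra .
\end{equation}

\begin{lemma}\label{transversal}
The sum of $|Z_{\ell\bj}|$ over the relevant transversal pairs is $O(\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{asymptotics}, the derivative of $\Delta_{\ell\bj}$ in the direction $\ell/|\ell|$ is at least
$|\ell|/2$. Fubini's theorem, applied in each ball, gives
$|Z_{\ell\bj}| \lesssim \gamma\,\kappa_\bj\la \ell \ra^{-\tau-1}$. For fixed $\ell$, by \eqref{squares} and
\eqref{relevant} there are $O(\la \ell \ra)$ relevant pairs with $m \le 2$, while the sum of $\kappa_\bj$ over all
triples is finite. The total is therefore $O(\gamma\sum_\ell \la \ell \ra^{-\tau})$, and this series converges since
$\tau > |S_+|$.
\end{proof}

\begin{lemma}\label{finite}
Only finitely many relevant pairs are not transversal.
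\end{lemma}

\begin{proof}
Such pairs have $|\ell| \le 6C_0$, so $N_\bj$ is bounded by \eqref{relevant}. If $m \le 2$, then \eqref{squares}
bounds $\bj$. Let $m=3$. If $\ell \ne 0$, then $2C_0\sigma_\bj > |\ell| \ge 1$. If $\ell = 0$, then
\eqref{asymptotics} and $|N_\bj| \ge 1$ give $C_0\sigma_\bj \ge 8\pi^3-1$. In both cases one entry, say $j_3$,
satisfies $|j_3| \le 6C_0$. Hence $j_1^3+j_2^3$ is bounded, and by \eqref{cubes} so are $j_1$ and $j_2$.
\end{proof}

\noindent
{\em Proof of Theorem \ref{main}$(b)$.}
By the two lemmas it suffices to show that for each single pair, $|Z_{\ell\bj}| \le C\gamma^{\alpha}$ with
constants $C,\alpha>0$ which may depend on the pair. As a function of the actions, $\Delta_{\ell\bj}$ is the
restriction to $\Xi$ of
$$
h(\mu) := \sum_{n\in S_+}\ell_n\,\omega_n^{kdv}(\mu) + \sum_{k=1}^m \omega^{kdv}_{j_k}(\mu),
$$
which is real analytic on the connected set $\R^{S_+}_{>0}$. By (B3), as $\mu \to 0$,
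$$
h(\mu) = 8\pi^3\Big( \sum_{n \in S_+}\ell_n n^3 + N_\bj \Big) - 6\,\ell\cdot\mu + O(|\mu|^2) .
$$
If $\ell \ne 0$ the linear term is nonzero, and if $\ell=0$ the constant term is. So $h$ does not vanish
identically. By the classical sublevel set estimate for real analytic functions, a consequence of the Weierstrass
preparation theorem, $|\{\mu\in\Xi : |h(\mu)|<\gamma\}| \le C\gamma^\alpha$ for some $C, \alpha>0$. The image of
this set under the frequency map contains $Z_{\ell\bj}$, and the Jacobian of that map is bounded on $\Xi$.
\hfill $\square$

\appendix

\section{A local existence result}\label{sec local}

The following result is standard. For completeness we prove it by the usual energy method for quasi-linear
equations, as presented in \cite[Chapter 16]{Tay}.

\begin{proposition}\label{local}
Let $s \ge 3$ be an integer and $0<\e<1$. For every $u_0 \in H^s_0$, equation \eqref{pkdv} has a unique maximal
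solution with $u(0)=u_0$ which is continuous in $H^s_0$ and $C^1$ in $H^{s-3}_0$. At a finite endpoint of its
interval of existence, $\|u(t)\|_s \to \infty$.
\end{proposition}

\begin{proof}
Write the nonlinearity as $b(u)\pa_x u + \e f_{x\zeta}(x,u)$ with $b(u) := 6u + \e f_{\zeta\zeta}(x,u)$. The
functions $b(u)$ and $f_{x\zeta}(x,u)$ are bounded in $H^s$ on bounded subsets of $H^s_0$.

Let $u_1,u_2$ be two solutions which are merely bounded in $H^s_0$, and hence Lipschitz in time with values in
$H^0_0$. Their difference $U = u_1 - u_2$ solves $\pa_t U = -\pa_x^3U + \pa_x(\beta U)$, where
$\beta := \int_0^1 b(u_2+\lambda U)\,d\lambda$ is bounded in $C^1(\T_1)$. Thus
$\frac{d}{dt}\|U\|_0^2 = \la (\pa_x\beta)U,U \ra$ almost everywhere, and Gronwall's lemma gives uniqueness in this
larger class.

Now let $\|u_0\|_s \le r$. Let $u^{(n)}$ be the Galerkin approximations, obtained by projecting the equation and
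$u_0$ onto the modes $0<|j|\le n$. By Lemma \ref{transport}$(i)$, $|\frac{d}{dt}\|u^{(n)}\|_s^2| \le C(r)$ as long
as $\|u^{(n)}\|_s \le 2r$. Hence
\begin{equation}\label{galerkin}
\|u^{(n)}(t)\|_s^2 \le \|u_0\|_s^2 + C(r)|t|, \qquad |t| \le T_r := 3r^2/C(r) ,
\end{equation}
and $\pa_t u^{(n)}$ is bounded in $H^{s-3}_0$. By the Arzel\`a-Ascoli theorem and interpolation, a subsequence
converges in $C^0([-T_r,T_r],H^{s-1}_0)$. The limit $u$ solves \eqref{pkdv}, is weakly continuous in $H^s_0$, and
satisfies \eqref{galerkin}. So $\limsup_{t\to0}\|u(t)\|_s \le \|u_0\|_s$, and $u$ is strongly continuous at $t=0$.
By uniqueness the same argument applies at any other initial time. Thus $u$ is continuous in $H^s_0$, and by the
equation it is $C^1$ in $H^{s-3}_0$. The last assertion holds because $T_r$ depends only on $r$.
\end{proof}

\end{document}
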